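\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Ratn}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\Kone}{\mathrm{K}_1}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Tracial approximation of locally ASH algebras]
{A short proof of the rational tracial approximation of simple unital locally ASH algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

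\begin{abstract}
Let $A$ be a unital simple locally ASH algebra, and let $Q$ be the universal UHF algebra. A short proof is given of the theorem of Elliott, Gong, Lin, and Niu that $A\otimes Q$ is tracially approximated by Elliott--Thomsen algebras with zero $\Kone$-group. The approximating subalgebra is constructed directly, from stable uniqueness and strict comparison. No estimate of nuclear dimension, no model algebra, and no classification theorem is used to construct it.
\end{abstract}

\maketitle

\section{Introduction}

Gong, Lin, and Niu (\cite{GLN1}, \cite{GLN2}) classified the unital simple separable nuclear Jiang--Su stable C*-algebras $A$ which satisfy the UCT and for which $A\otimes Q$ is tracially approximated by Elliott--Thomsen algebras. Elliott, Gong, Lin, and Niu (Theorem 5.9 of \cite{EGLN-ASH}) then proved that every unital simple separable locally approximately subhomogeneous (locally ASH) algebra has this last property, even with building blocks having zero $\Kone$-group. The purpose of this note is to prove their theorem (Theorem \ref{main} below) by a direct construction.

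The proof in \cite{EGLN-ASH} first replaces subhomogeneous algebras by the noncommutative cell complexes of \cite{ENST}, and establishes existence and uniqueness theorems for these by induction over the cells. It then maps a complex approximately into a model algebra supplied by the range theorem of \cite{Ell}, and returns to $A\otimes Q$ by Robert's classification of homomorphisms (\cite{Rob}). The composition almost preserves traces. Winter's theorem on classification by embeddings (\cite{Win}), together with the finiteness of the nuclear dimension (\cite{ENST}), converts this into a tracial approximation.

The later proofs pass through more general theorems. The argument of \cite{EGLN2} does without cell complexes, but retains the model and the theorems of Robert and Winter. (For another approach to Winter's theorem, see \cite{CETW}.) One may also combine the abstract classification theorem of \cite{CGSTW} with the range theorem of \cite{GLN1}. The recent approximation theorem of Lin (\cite{Lin26}) needs no UCT, but outside the case of real rank zero it uses images of cones, cut out by positive elements, and not unital building blocks cut out by projections.

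The proof below rests on one observation. Let $C$ be an Elliott--Thomsen algebra, and let $E$ be the finite dimensional algebra sitting at its vertices. The map from a subhomogeneous algebra $S\subseteq A$ to $C$ can be taken to be a representation $\pi\colon S\to E$ followed by linear interpolation $L\colon E\to C$ along the edges. Thus it \emph{factors through a finite dimensional algebra}, and for such a map it is easy to tell that it is approximately a compression of the inclusion $S\subseteq A\otimes Q$: it suffices to bound the ranks of finitely many Choi matrices. Since the map is almost multiplicative, the range projection of the compression is almost central.

In Section 2, the algebra $C$ is read off from $S$. It has one edge for each element of a basis of the K-theoretic relations among the summands of $\pi$, and this forces $\Kone(C)=0$. In Section 3, an embedding of $C$ is written down by functional calculus. It gives the edges very small trace, so traces need not be tracked along them. Section 4 provides the compression, and Section 5 the conclusion. The approximation is tracially large at the first attempt, and no iteration is needed.

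Beyond textbook facts, which include the UCT for type I algebras, the construction uses two results: the stable uniqueness theorem of Dadarlat and Eilers (Theorem \ref{DE}), and strict comparison in $A\otimes Q$ (Theorem \ref{comparison}). Stable uniqueness and strict comparison also underlie \cite{EGLN-ASH} and \cite{EGLN2}. As in those papers, the isomorphism theorem of \cite{GLN2} is quoted at the end, in order to pass from tracial approximation to classification.

\subsection*{Sources of the ideas}
Lemma \ref{stable} is a weak form of known local stable uniqueness theorems (\cite{Lin02}, \cite{DE}, \cite{GLN1}; see also \cite{Wil}), and is proved by the usual sequence argument of \cite{DE}. Linear interpolation between nearby homomorphisms is used in \cite{EGLN-ASH} and \cite{EGLN2}, and elements of $Q$ with Lebesgue distribution are used, for instance, in \cite{TWW}. The descent from the bidual by means of the Kaplansky and Hahn--Banach theorems follows \cite{HKW} and \cite{BCW}. Implementing a completely positive map by excision (\cite{AAP}) and comparison is a method of Kirchberg, adapted to finite algebras by Matui and Sato (\cite{MS1}). Matui and Sato (\cite{MS2}) and Winter (\cite{Win}) obtained tracial approximations by moving an external model into the algebra, and Section 4 is a substitute for that step.

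\section{Subhomogeneous algebras and Elliott--Thomsen algebras}

A C*-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded. It is \emph{locally ASH} if each finite subset lies arbitrarily close to a subhomogeneous sub-C*-algebra. Representations of unital algebras are assumed to be unital. A tracial state $\tau\in\T(S)$ is extended normally to $S^{**}$, and without normalization to matrix algebras.

Throughout, $E=\M_{d_1}\oplus\cdots\oplus\M_{d_m}$ denotes a finite dimensional C*-algebra, with matrix units $e^i_{kl}$, and its elements are written $x=(x_i)=\sum x^i_{kl}e^i_{kl}$. A finite dimensional representation $\alpha$ of $E$ has a vector of multiplicities $[\alpha]\in\Int^m$. For $\nu\in\Real^m$, put $\dim\nu=\sum_i d_i\nu_i$; thus $\dim[\alpha]$ is the dimension of $\alpha$.

\begin{defn}[\cite{ET}, \cite{Ell}]\label{def-ET}
Let $\alpha_j,\beta_j\colon E\to\M_{n_j}$ be a finite (possibly empty) family of pairs of representations. The associated \emph{Elliott--Thomsen algebra} is
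\[
C=\Big\{(x,\xi)\in E\oplus\bigoplus_j\mathrm C([0,1],\M_{n_j}):\ \xi_j(0)=\alpha_j(x),\ \xi_j(1)=\beta_j(x)\Big\}.
\]
The class of those with $\Kone(C)=0$ is denoted by $\mathcal C_0$. Put $\nu_j=[\beta_j]-[\alpha_j]$, and let $W_C\subseteq\Real^m$ be the real span of the vectors $\nu_j$. Note that $\dim$ vanishes on $W_C$. Define a unital completely positive map $L\colon E\to C$ by
\[
L(x)=(x,\xi),\qquad \xi_j(t)=(1-t)\alpha_j(x)+t\beta_j(x).
\]
\end{defn}

The six-term sequence of the quotient map $C\to E$ identifies $\Kone(C)$ with the cokernel of the integer matrix with rows $\nu_j$. Hence $C\in\mathcal C_0$ if the $\nu_j$ form part of a basis of $\Int^m$. Also, the identity
$(1-t)a^2+tb^2-((1-t)a+tb)^2=t(1-t)(a-b)^2$ gives
\begin{equation}\label{square}
\norm{L(x^2)-L(x)^2}\le\tfrac14\max_j\norm{\alpha_j(x)-\beta_j(x)}^2,\quad x\in E.
\end{equation}

\begin{thm}[Theorem 4.5 of \cite{DE}]\label{DE}
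Let $S$ and $D$ be unital C*-algebras, with $S$ separable and nuclear. Let $\alpha,\beta,\gamma\colon S\to D$ be unital homomorphisms such that $\alpha$ and $\beta$ have the same class in $\mathrm{KK}(S,D)$, and $\gamma(s)$ is full in $D$ for each nonzero $s\in S$. For any finite set $\mathcal G\subseteq S$ and any $\eps>0$, there are $r\in\mathbb N$ and a unitary $u\in\M_{r+1}(D)$ such that
\[
\norm{\alpha(f)\oplus\gamma(f)^{\oplus r}-u(\beta(f)\oplus\gamma(f)^{\oplus r})u^*}<\eps,\quad f\in\mathcal G.
\]
\end{thm}

\begin{lem}\label{stable}
Let $S$ be a separable unital subhomogeneous C*-algebra, let $\mathcal G\subseteq S$ be finite, and let $\eps>0$. There is a finite set $\mathcal P$ of projections in matrix algebras over $S$, with $1\in\mathcal P$, which has the following property. If $\alpha,\beta$ are finite dimensional representations of $S$ such that $\alpha(p)$ and $\beta(p)$ have the same rank for each $p\in\mathcal P$, then there are a finite dimensional representation $\sigma$ and $n\ge1$ such that $(\alpha\oplus\sigma)\otimes1_n$ and $(\beta\oplus\sigma)\otimes1_n$ are unitarily equivalent to within $\eps$ on $\mathcal G$.
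\end{lem}

\begin{proof}
Choose finite sets of projections $\{1\}\subseteq\mathcal P_1\subseteq\mathcal P_2\subseteq\cdots$ whose union generates $\Kzero(S)$, and suppose that each $\mathcal P_k$ admits a counterexample $(\alpha_k,\beta_k)$. Choose a separating sequence $(\rho_i)$ of irreducible representations of $S$, and finite dimensional representations $\gamma_k$ such that $\tr\circ\gamma_k\ge\sum_{i\le k}2^{-i}\tr\circ\rho_i$ on $S_+$, where $\tr$ is the normalized trace. Regard $\alpha_k,\beta_k,\gamma_k$ as unital maps into finite stages of $Q=\overline{\bigcup_N\M_{N!}}$. They induce unital homomorphisms $\alpha,\beta,\gamma\colon S\to D=\prod_kQ/\bigoplus_kQ$.

If $s\in S$ is a nonzero positive contraction, then there is an integer $M$ such that $\tr\gamma_k(s)\ge2/M$ for all large $k$. The spectral projection of $\gamma_k(s)$ for $[1/M,1]$ then has trace at least $1/M$, and so $1_Q$ is a sum of $M$ terms $x^*\gamma_k(s)x$ with $\norm x^2\le M$. Hence $\gamma(s)$ is full.

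Projections and unitaries over $D$ lift to sequences of projections and unitaries over $Q$. A projection over $Q$ can be divided into any number of equivalent parts, so $\Kzero(D)$ is divisible. A unitary over $Q$ is close to $\mathrm e^{\mathrm ia}$ for some self-adjoint $a$ with $\norm a\le\pi$, so $\Kone(D)=0$. Since $S$ is of type I, the UCT (\cite{RS}) gives $\mathrm{KK}(S,D)=\mathrm{Hom}(\Kzero(S),\Kzero(D))$. For $p\in\bigcup_k\mathcal P_k$, the projections $\alpha_k(p)$ and $\beta_k(p)$ are eventually equivalent. Therefore $\alpha$ and $\beta$ have the same KK-class.

Apply Theorem \ref{DE}, and lift $u$ to a sequence of unitaries $u_k\in\M_{r+1}(Q)$. The inequality of that theorem holds for $\alpha_k,\beta_k,\gamma_k,u_k$ for some $k$, and after a small perturbation one may assume that everything takes place in $\M_{r+1}(\M_{N!})$ for some $N$. This says that $\alpha_k^{\oplus n}\oplus\sigma$ and $\beta_k^{\oplus n}\oplus\sigma$ are unitarily equivalent to within $\eps$ on $\mathcal G$, for some $n$ and some multiple $\sigma$ of $\gamma_k$. Adding $n-1$ more copies of $\sigma$ gives a contradiction.
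\end{proof}

\begin{thm}\label{model}
Let $S$, $\mathcal G$, and $\eps$ be as in Lemma \ref{stable}. After replacing $S$ by $S\otimes\M_n$ and $\mathcal G$ by $\mathcal G\otimes1_n$ for a suitable $n$, there are a unital finite dimensional subalgebra $E\subseteq S^{**}$, a unital homomorphism $\pi\colon S\to E$, an algebra $C\in\mathcal C_0$ built on $E$ as in Definition \ref{def-ET}, and $\kappa\in(\Kzero(S)\otimes\Ratn)^m$ such that
\begin{enumerate}
\item $\norm{f-\pi(f)}<\eps$ in $S^{**}$, $f\in\mathcal G$,
\item $\norm{\alpha_j(\pi(f))-\beta_j(\pi(f))}<3\eps$, $f\in\mathcal G$, all $j$, and
\item $\big(\tau(e^i_{11})-\tau(\kappa_i)\big)_{i=1}^m\in W_C$, $\tau\in\T(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal P$ be given by Lemma \ref{stable}. The bidual of a subhomogeneous algebra is a finite direct sum of matrix algebras over abelian von Neumann algebras (see IV.1.4 of \cite{Bla}). The spectra of the latter are totally disconnected. Partitioning them into nonempty clopen sets, write
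\[
S^{**}=\bigoplus_{i=1}^m\mathrm C(X_i,\M_{d_i}),
\]
where on each $X_i$, every $f\in\mathcal G$ varies by less than $\eps$ and every $p\in\mathcal P$ has constant rank $R_{pi}$. Let $E$ consist of the functions which are constant on each $X_i$, and let $\pi$ be evaluation at one chosen point of each $X_i$. Then (1) holds. Any finite dimensional representation $\sigma$ of $S$ extends normally to $S^{**}$. If $\sigma_E$ denotes the restriction of this extension to $E$, then by (1),
\begin{equation}\label{replace}
\norm{\sigma(f)-\sigma_E(\pi(f))}<\eps,\quad f\in\mathcal G.
\end{equation}

Consider the integer matrix $R=(R_{pi})\colon\Real^m\to\Real^{\mathcal P}$, and choose a basis $(\nu_j)$ of the group $\Int^m\cap\ker R$. It spans $\ker R$. It also extends to a basis of $\Int^m$, because $R(\Int^m)$ is free. Write $\nu_j=[\beta_j']-[\alpha_j']$ for representations $\alpha'_j,\beta'_j$ of $E$. Since $R\nu_j=0$, Lemma \ref{stable} applies to $\alpha_j'\circ\pi$ and $\beta_j'\circ\pi$, and gives a representation $\sigma_j$ and an integer $n$. Passing to a common multiple, one may use the same $n$ for all $j$. By \eqref{replace}, there are unitaries $u_j$ such that the representations
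\[
\alpha_j=(\alpha_j'\oplus(\sigma_j)_E)\otimes\mathrm{id}_{\M_n},\qquad
\beta_j=\mathrm{Ad}\,u_j\circ\big((\beta_j'\oplus(\sigma_j)_E)\otimes\mathrm{id}_{\M_n}\big)
\]
of $E\otimes\M_n$ differ by less than $3\eps$ on $\pi(\mathcal G)\otimes1_n$. As representations of $E\otimes\M_n$, they satisfy $[\beta_j]-[\alpha_j]=\nu_j$. So they define an algebra $C\in\mathcal C_0$ with $W_C=\ker R$.

Choose a rational matrix $R'$ with $RR'R=R$, and put $\kappa=R'([p])_{p\in\mathcal P}$. For $\tau\in\T(S)$, the vector $\mu=(\tau(e^i_{11}))_i$ satisfies $R\mu=(\tau(p))_{p\in\mathcal P}$, and hence
\[
\mu-\tau(\kappa)=(1-R'R)\mu\in\ker R.
\]
Finally, tensor $S$, $E$, and $\pi$ with $\M_n$, and tensor $e^i_{11}$ and $\kappa_i$ with the matrix unit $e_{11}\in\M_n$. This divides $\mu-\tau(\kappa)$ by $n$, and (1), (2), and (3) all hold.
\end{proof}

\section{An existence theorem}

In this section and the next, $A$ is a unital simple exact C*-algebra with $\T(A)\ne\varnothing$, and $B=A\otimes Q$. Identify $A$ with $A\otimes1$, $\T(B)$ with $\T(A)$, and $\Kzero(B)$ with $\Kzero(A)\otimes\Ratn$. If $a$ is a self-adjoint matrix over $B$ or a class in $\Kzero(B)$, then $\hat a$ denotes the continuous affine function $\tau\mapsto\tau(a)$ on $\T(A)$. If $a$ is a positive matrix, then $\rk(a)$ denotes the function $\tau\mapsto\lim_n\tau(a^{1/n})$. Both notations are applied to tuples entrywise. Inequalities between $\Real^m$-valued functions are meant in every coordinate and at every trace, and a scalar stands for the vector with all coordinates equal to it.

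The following is Theorem 5.2 of \cite{Ror}, combined with the fact that, for exact algebras, lower semicontinuous dimension functions come from traces (\cite{BH}, \cite{Haa}).

\begin{thm}[Strict comparison]\label{comparison}
Let $a$ and $b$ be positive matrices over $B$ with $\rk(a)<\rk(b)$. Then $a$ is a norm limit of elements $z^*bz$, with $z$ a rectangular matrix over $B$. In particular, if $a$ is a projection, then $a=z^*bz$ for some $z$.
\end{thm}

\begin{defn}
The \emph{Choi rank} of a completely positive map $\theta\colon E\to\M_N(B)$ is the function $\Rk(\theta)\colon\T(A)\to\Real^m$ with coordinates $\rk(c_i)$, where
\[
c_i=\big(\theta(e^i_{kl})\big)_{k,l}\in\M_{d_i}(\M_N(B))_+
\]
is the $i$-th Choi matrix of $\theta$ (\cite{Choi}).
\end{defn}

The Choi rank is subadditive, and it is additive for maps with orthogonal ranges, since the same is true of $\rk$. If $\theta$ is a homomorphism, then $\Rk(\theta)_i=\widehat{\theta(e^i_{11})}$; indeed, the row $w=(\theta(e^i_{1l}))_l$ satisfies $w^*w=c_i$ and $ww^*=d_i\theta(e^i_{11})$. It follows that if $\alpha$ is a finite dimensional representation of $E$ and $b\in B_+$, then the map $x\mapsto\alpha(x)\otimes b$ has Choi rank $\rk(b)[\alpha]$.

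\begin{defn}
For an Elliott--Thomsen algebra $C$, let $\Gamma_C$ be the set of functions
\[
g=\hat\kappa+\sum_j\hat s_j\nu_j\colon\ \T(A)\to\Real^m,\qquad\kappa\in\Kzero(B)^m,\quad s_j=s_j^*\in A.
\]
This is a rational vector space containing the constant functions with values in $\Ratn^m$.
\end{defn}

\begin{thm}\label{existence}
Let $C$ be an Elliott--Thomsen algebra, let $g\in\Gamma_C$ with $g>0$, and let $\delta>0$. Then there is an injective homomorphism $\Psi\colon C\to\M_N(B)$, for some $N$, such that
\[
\widehat{\Psi(1)}=\dim g\quad\text{and}\quad\Rk(\Psi\circ L)<g+\delta.
\]
\end{thm}

\begin{proof}
Let us first construct a homomorphism which is too large, and then remove a summand which factors through $E$.

Write $g=\hat\kappa+\sum_j\hat s_j\nu_j$. Choose an even integer $K>0$ with $K\ge4\norm{s_j}$ for all $j$, and put $t_j=\frac12+s_j/K$, so that $\frac14\le t_j\le\frac34$. Write $\kappa-\frac K2\sum_j([\alpha_j]+[\beta_j])[1_B]=[p]-[q]$, where $p$ and $q$ are $m$-tuples of projections over $B$. Then
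\begin{equation}\label{g}
g+\hat q=\hat p+K\sum_j\big((1-\hat t_j)[\alpha_j]+\hat t_j[\beta_j]\big).
\end{equation}
Since $g$ is continuous and $\T(A)$ is compact, there is $c\in(0,\frac14)$ such that $cK\sum_j[\alpha_j]<\delta$ and $cK\sum_j[\beta_j]<g$.

Let $\omega\in Q$ be a positive element with spectrum $[0,1]$ whose distribution under the trace is Lebesgue measure. (For example, take $\sum_{n\ge1}2^{-n}\omega_n$, where the $\omega_n$ are projections of trace $\frac12$ in distinct tensor factors $\M_2$ of $Q$.) Put
\[
w_j=t_j\otimes1-1\otimes\omega,\qquad z_j=\min\{1,(w_j)_+/c\},\qquad a_j=(w_j)_-,\qquad b_j=(w_j-c)_+.
\]
Then $z_ja_j=0$, $z_jb_j=b_j$, and $a_jb_j=0$. The spectrum of $w_j$ contains $[0,\frac14]$, so the spectrum of $z_j$ is $[0,1]$. Under any trace of $B$, the joint distribution of $t_j\otimes1$ and $1\otimes\omega$ is a product measure, and Fubini's theorem gives
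\begin{equation}\label{ranks}
\rk(z_j)=\hat t_j,\quad\rk(1-z_j)=1-\hat t_j+c,\quad\rk(a_j)=1-\hat t_j,\quad\rk(b_j)=\hat t_j-c.
\end{equation}

Define a homomorphism $\Psi_0\colon C\to\M_N(B)$ and a completely positive map $\chi\colon E\to\M_N(B)$, with the same block decomposition, by
\begin{align*}
\Psi_0(x,\xi)&=\bigoplus_i(x_i\otimes p_i)\oplus\bigoplus_j\xi_j(z_j)^{\oplus K},\\
\chi(x)&=\bigoplus_i(x_i\otimes p_i)\oplus\bigoplus_j\big(\alpha_j(x)\otimes a_j+\beta_j(x)\otimes b_j\big)^{\oplus K}.
\end{align*}
Here $\xi_j(z_j)\in\M_{n_j}\otimes B$ is defined by functional calculus in each entry. The product $\chi(x)\chi(x')$ depends only on $xx'$, and the boundary conditions on $\xi$ give
\begin{equation}\label{module}
\Psi_0(x,\xi)\chi(x')=\chi(xx'),\quad(x,\xi)\in C,\ x'\in E.
\end{equation}
The $j$-th block of $\Psi_0(L(x))$ consists of $K$ copies of $\alpha_j(x)\otimes(1-z_j)+\beta_j(x)\otimes z_j$. Therefore, by \eqref{g} and \eqref{ranks},
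\begin{align}
\Rk(\Psi_0\circ L)&\le g+\hat q+cK\sum_j[\alpha_j]<g+\hat q+\delta,\label{upper}\\
\big(\rk\chi(e^i_{11})\big)_i&=g+\hat q-cK\sum_j[\beta_j]>\hat q.\label{lower}
\end{align}
Also, $\widehat{\Psi_0(1)}=\dim\hat p+K\sum_jn_j=\dim(g+\hat q)$.

By \eqref{lower} and Theorem \ref{comparison}, there are matrices $r_i$ with $r_i^*\chi(e^i_{11})^2r_i=q_i$. The elements $v_{ik}=\chi(e^i_{k1})r_i$ satisfy $v_{ik}^*v_{i'l}=\delta_{ii'}\delta_{kl}q_i$. So $\rho(e^i_{kl})=v_{ik}v_{il}^*$ defines a homomorphism $\rho\colon E\to\M_N(B)$, with $\Rk(\rho)=\hat q$ and $\widehat{\rho(1)}=\dim\hat q$. By \eqref{module}, one has $\Psi_0(x,\xi)v_{il}=\sum_kx^i_{kl}v_{ik}$. Hence $\Psi_0(x,\xi)\rho(1)=\rho(x)$ and, on taking adjoints, $\rho(1)\Psi_0(x,\xi)=\rho(x)$. Thus
\[
\Psi(x,\xi)=\Psi_0(x,\xi)-\rho(x)
\]
is a homomorphism whose range is orthogonal to that of $\rho$. It satisfies $\widehat{\Psi(1)}=\dim g$, and by \eqref{upper}, $\Rk(\Psi\circ L)=\Rk(\Psi_0\circ L)-\hat q<g+\delta$.

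It remains to see that $\Psi$ is injective. On the kernel $I$ of $C\to E$, it agrees with $\Psi_0$, which is injective there because each $z_j$ has spectrum $[0,1]$. So the ideal $\ker\Psi$ annihilates $I$, and consists of elements of the form $(x,0)$. If it were nonzero, it would contain some $(e^i_{11},0)$. Then \eqref{module} would give $\chi(e^i_{11})=\rho(e^i_{11})\chi(e^i_{11})$, whence $\rk\chi(e^i_{11})\le\hat q_i$, contrary to \eqref{lower}.
\end{proof}

\section{An excision lemma and a compression theorem}

Let $S\subseteq A$ be a sub-C*-algebra containing $1_A$, let $\mathcal G\subseteq S$ be a finite set of self-adjoint contractions with $1\in\mathcal G$, and let $0<\eps\le\frac19$. Fix $E\subseteq S^{**}$, $\pi$, $C$, and $\kappa$ as in the conclusion of Theorem \ref{model}. Put $d=d_1+\cdots+d_m$ and $e=(e^1_{11},\dots,e^m_{11})$. For an $m$-tuple $h$ in a C*-algebra $D$, define
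\[
\phi_h\colon E\to\M_d(D),\qquad\phi_h(x)=\diag(x_1\otimes h_1,\dots,x_m\otimes h_m).
\]

\begin{defn}
An $m$-tuple $h$ of positive contractions in $B$ is \emph{admissible} if there is a row $y\in\M_{1,d}(B)$ such that
\begin{equation}\label{adm}
\pm\big(y^*fy-\phi_h(\pi(f))\big)\le2\eps\,\phi_h(1),\quad f\in\mathcal G.
\end{equation}
\end{defn}

\begin{lem}\label{excision}
There is a net $(h^\lambda)$ of admissible tuples, with $h^\lambda$ and the corresponding row $y^\lambda$ having entries in $S$, such that $h^\lambda\to e$ strongly in $S^{**}$.
\end{lem}

\begin{proof}
The row $U=(e^i_{k1})_{i,k}\in\M_{1,d}(S^{**})$ satisfies $UU^*=1$ and $U^*xU=\phi_e(x)$ for $x\in E$. Since $\norm{f-\pi(f)}<\eps$ and $\norm{\pi(f)}\le1$, one has
\begin{equation}\label{bidual}
\pm\big(U^*fU-\phi_1(\pi(f))\big)\le\eps+\phi_{1-e}(1),\quad f\in\mathcal G.
\end{equation}
By the Kaplansky density theorem, there are contractive rows $U_\lambda$ over $S$, and tuples $a^\lambda$ of positive contractions in $S$, which converge $*$-strongly to $U$ and to $1-e$. Continuous functional calculus is strongly continuous on bounded sets of self-adjoint elements. So, by \eqref{bidual}, the bounded net
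\[
H^\lambda=\sum_{f\in\mathcal G}\sum_{\pm}\Big(\pm\big(U_\lambda^*fU_\lambda-\phi_1(\pi(f))\big)-\eps-\phi_{a^\lambda}(1)\Big)_+\in\M_d(S)_+
\]
converges strongly to $0$. Put $b^\lambda_i=a^\lambda_i+d\sum_{k=1}^dH^\lambda_{kk}\in S_+$, so that $b^\lambda\to1-e$ strongly. A positive $d\times d$ matrix is at most $d$ times its diagonal part, and therefore
\begin{equation}\label{lifted}
\pm\big(U_\lambda^*fU_\lambda-\phi_1(\pi(f))\big)\le\eps+\phi_{a^\lambda}(1)+H^\lambda\le\eps+\phi_{b^\lambda}(1),\quad f\in\mathcal G.
\end{equation}
Set $h_i^\lambda=(1-b_i^\lambda/\eps)_+$. Then $h^\lambda\to e$ strongly, and $b_i^\lambda h_i^\lambda\le\eps h_i^\lambda$. Multiplying \eqref{lifted} on both sides by $\phi_{h^\lambda}(1)^{1/2}$, one obtains \eqref{adm} with $y^\lambda=U_\lambda\phi_{h^\lambda}(1)^{1/2}$.
\end{proof}

\begin{lem}\label{large}
For any $\eta>0$, there are an admissible tuple $h$ and $g\in\Gamma_C$ such that
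\[
0<g<\hat h\quad\text{and}\quad\dim g>1-\eta.
\]
\end{lem}

\begin{proof}
One may assume that $\eta$ is rational and less than $1$. Take the net of Lemma \ref{excision}, regard $\kappa$ as an element of $\Kzero(B)^m$, and let $\Pi$ be a linear projection of $\Real^m$ onto $W_C$. Put
\[
g^\lambda=\hat\kappa+\Pi(\hat h^\lambda-\hat\kappa).
\]
Each coordinate of $\hat h^\lambda-\hat\kappa$ has the form $\hat s$ with $s=s^*\in A$, and so $g^\lambda\in\Gamma_C$. For $\tau\in\T(A)$, let $\mu(\tau)\in\Real^m$ be the value at $e$ of the normal extension of $\tau|_S$. Then $\hat h^\lambda\to\mu$ pointwise. By (3) of Theorem \ref{model}, the function $\mu-\hat\kappa$ takes values in $W_C$. It follows that $g^\lambda\to\mu$ pointwise as well, and that $\dim g^\lambda=\dim\hat\kappa=\dim\mu=1$.

Every bounded linear functional on $\mathrm{Aff}(\T(A))$ is a linear combination of two point evaluations. Hence $\hat h^\lambda-g^\lambda\to0$ weakly in $\mathrm{Aff}(\T(A))^m$, and by the Hahn--Banach theorem, $0$ is in the norm closure of the convex hull of this net.

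Fix $\lambda_0$ such that all entries of $h^{\lambda_0}$ are nonzero. As $A$ is simple, there is a rational $\delta>0$ with $\eta\hat h^{\lambda_0}>2\delta$. Choose $\lambda_1,\dots,\lambda_r$ and positive rational numbers $c_1,\dots,c_r$ with sum $1-\eta$ such that
\[
-\delta<\sum_{k=1}^rc_k(\hat h^{\lambda_k}-g^{\lambda_k})<\delta.
\]
Take orthogonal projections $q_0,q_1,\dots,q_r\in Q$ with traces $\eta,c_1,\dots,c_r$, and put
\[
h=\sum_{k=0}^rh^{\lambda_k}\otimes q_k,\qquad y=\sum_{k=0}^ry^{\lambda_k}\otimes q_k,\qquad g=\delta+\sum_{k=1}^rc_kg^{\lambda_k}.
\]
The $q_k$ commute with $A$, so $h$ and $y$ satisfy \eqref{adm}. Moreover, $g\in\Gamma_C$, $\dim g>1-\eta$, and
\[
0\le\sum_{k=1}^rc_k\hat h^{\lambda_k}<g<2\delta+\sum_{k=1}^rc_k\hat h^{\lambda_k}<\hat h.\qedhere
\]
\end{proof}

\begin{thm}\label{compression}
Let $h$ be admissible, and let $\theta\colon E\to\M_N(B)$ be a completely positive map such that $P=\theta(1)$ is a projection and $\Rk(\theta)<\hat h$. Then there is $v\in\M_{1,N}(B)$ such that $v^*v=P$ and
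\[
\norm{v^*fv-\theta(\pi(f))}\le10\eps,\quad f\in\mathcal G.
\]
\end{thm}

\begin{proof}
Since $\hat h_i\le\rk(h_i)$, Theorem \ref{comparison} applies to the $i$-th Choi matrix of $\theta$ and $h_i$. It gives rows $z_{ik}\in\M_{1,N}(B)$, $1\le k\le d_i$, such that $z_{ik}^*h_iz_{il}$ is as close as one wishes to $\theta(e^i_{kl})$ for all $k,l$. Let $Z\in\M_{d,N}(B)$ be the matrix with rows $z_{ik}P$. Then
$Z^*\phi_h(x)Z=\sum_{i,k,l}x^i_{kl}Pz_{ik}^*h_iz_{il}P$. Since $P\theta(x)P=\theta(x)$, one may arrange that
\[
\norm{Z^*\phi_h(x)Z-\theta(x)}\le\tfrac\eps2\norm x,\quad x\in E.
\]
Put $w=yZ$, with $y$ as in \eqref{adm}. Multiplying \eqref{adm} by $Z^*$ and $Z$, one obtains
\[
\norm{w^*fw-\theta(\pi(f))}\le2\eps(1+\tfrac\eps2)+\tfrac\eps2\le3\eps,\quad f\in\mathcal G.
\]
In particular $\norm{w^*w-P}\le3\eps<1$. Also $w=wP$, so $v=w(w^*w)^{-1/2}$ is defined, with the inverse taken in $P\M_N(B)P$. It satisfies $v^*v=P$ and $\norm{v-w}\le3\eps$. Hence $\norm{v^*fv-w^*fw}\le3\eps(2+3\eps)\le7\eps$ for $f\in\mathcal G$, and the theorem follows.
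\end{proof}

\section{Tracial approximation and classification}

\begin{defn}[\cite{LinTAF}, \cite{EN}]\label{def-TA}
A unital C*-algebra $B$ belongs to $\mathrm{TA}\mathcal C_0$ if, given a finite set $\mathcal F\subseteq B$, a number $\eps_0>0$, and a nonzero $a\in B_+$, one can find a nonzero sub-C*-algebra $D\subseteq B$ in the class $\mathcal C_0$, with unit $p$, such that
\begin{enumerate}
\item $\norm{pf-fp}<\eps_0$, $f\in\mathcal F$,
\item $\mathrm{dist}(pfp,D)<\eps_0$, $f\in\mathcal F$, and
\item $1-p$ is Murray--von Neumann equivalent to a projection in $\overline{aBa}$.
\end{enumerate}
\end{defn}

The following isomorphism theorem is needed only for the last sentence of Theorem \ref{main}.

\begin{thm}[Theorem 29.8 of \cite{GLN2}]\label{GLN}
Consider the class of unital simple separable nuclear C*-algebras $A$ which satisfy the UCT, absorb the Jiang--Su algebra $\mathcal Z$, and have $A\otimes Q\in\mathrm{TA}\mathcal C_0$. Two algebras in this class are isomorphic exactly when their Elliott invariants are isomorphic.
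\end{thm}

\begin{thm}\label{main}
If $A$ is a unital simple separable locally ASH algebra, then $A\otimes Q\in\mathrm{TA}\mathcal C_0$. Consequently, $A$ belongs to the class classified by the Elliott invariant in Theorem \ref{GLN} if and only if $A\cong A\otimes\mathcal Z$.
\end{thm}

\begin{proof}
The approximating subhomogeneous subalgebras of $A$ can be taken to contain $1_A$. They are nuclear, and hence so is $A$. They have tracial states, and a weak* limit point of state extensions of these is a tracial state of $A$. Thus Sections 3 and 4 apply to $A$, and to any matrix algebra over $A$.

Let $\mathcal F$, $\eps_0$, and $a$ be given as in Definition \ref{def-TA} for $B=A\otimes Q$. One may assume that $\mathcal F$ consists of self-adjoint contractions and that $\norm a=1$. Choose $\eps\in(0,\frac19]$ such that $10\eps<\eps_0$ and $31\eps<\eps_0^2$. Put $\eta=\min_{\tau}\tau(a)$, which is strictly positive since $B$ is simple.

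The relative commutant of a unital matrix subalgebra $\M_n\subseteq Q$ is isomorphic to $Q$. So $A$ may be replaced by $A\otimes\M_n$ without changing $B$. After such a replacement and a small perturbation, one may therefore assume that $\mathcal F\subseteq S$ for a subhomogeneous algebra $S$ with $1_A\in S\subseteq A$. Put
\[
\mathcal G=\{1\}\cup\mathcal F\cup\{f^2:f\in\mathcal F\}.
\]
After a second such replacement, Theorem \ref{model} provides $E$, $\pi$, $C\in\mathcal C_0$, and $\kappa$ for $(S,\mathcal G,\eps)$.

By Lemma \ref{large}, there are an admissible $h$ and $g\in\Gamma_C$ with $0<g<\hat h$ and $\dim g>1-\eta$. By compactness, $g+\delta<\hat h$ for some $\delta>0$. Theorem \ref{existence} gives an embedding $\Psi\colon C\to\M_N(B)$ with $\widehat{\Psi(1)}=\dim g$ and $\Rk(\Psi\circ L)<\hat h$. Theorem \ref{compression} then gives $v\in\M_{1,N}(B)$ such that $v^*v=\Psi(1)$ and
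\begin{equation}\label{final}
\norm{v^*fv-\Psi(L(\pi(f)))}\le10\eps,\quad f\in\mathcal G.
\end{equation}
Put $D=v\Psi(C)v^*\subseteq B$. This algebra is isomorphic to $C$, and its unit is $p=vv^*$. Let us verify the three conditions of Definition \ref{def-TA}.

Let $f\in\mathcal F$. By \eqref{square} and (2) of Theorem \ref{model}, one has
$\norm{L(\pi(f^2))-L(\pi(f))^2}\le\frac94\eps^2\le\eps$.
Using \eqref{final} for both $f^2$ and $f$, one obtains
\[
\norm{pf-fp}^2=\norm{(1-p)fp}^2=\norm{v^*f^2v-(v^*fv)^2}\le10\eps+\eps+20\eps<\eps_0^2.
\]
This is (1). Conjugating \eqref{final} by $v$ gives (2). Finally,
\[
\rk(1-p)=1-\dim g<\eta\le\rk(a),
\]
and (3) follows from Theorem \ref{comparison}. Therefore $A\otimes Q\in\mathrm{TA}\mathcal C_0$.

A separable nuclear C*-algebra which is locally approximated by subalgebras satisfying the UCT itself satisfies the UCT (Theorem 1.1 of \cite{Dad}). This applies to the given algebra $A$. So the only remaining condition for membership in the class of Theorem \ref{GLN} is $A\cong A\otimes\mathcal Z$.
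\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986).

\bibitem{Bla} B.~Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci., vol.~122, Springer, 2006.

\bibitem{BH} B.~Blackadar and D.~Handelman, \emph{Dimension functions and traces on C*-algebras}, J. Funct. Anal. \textbf{45} (1982).

\bibitem{BCW} N.~P. Brown, J.~R. Carri\'on, and S.~White, \emph{Decomposable approximations revisited}, Operator algebras and applications, Abel Symp., vol.~12, Springer, 2016.

\bibitem{CGSTW} J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, and S.~White, \emph{Classifying $*$-homomorphisms I: Unital simple nuclear C*-algebras}, arXiv:2307.06480.

\bibitem{CETW} J.~Castillejos, S.~Evington, A.~Tikuisis, and S.~White, \emph{Uniform property $\Gamma$}, Int. Math. Res. Not. (2022).

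\bibitem{Choi} M.-D. Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. \textbf{10} (1975).

\bibitem{Dad} M.~Dadarlat, \emph{Some remarks on the universal coefficient theorem in KK-theory}, Math. Scand. \textbf{93} (2003).

\bibitem{DE} M.~Dadarlat and S.~Eilers, \emph{On the classification of nuclear C*-algebras}, Proc. London Math. Soc. (3) \textbf{85} (2002).

\bibitem{Ell} G.~A. Elliott, \emph{An invariant for simple C*-algebras}, Canadian Mathematical Society 1945--1995, vol.~3, 1996.

\bibitem{EGLN-ASH} G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu, \emph{The classification of simple separable unital locally ASH algebras}, arXiv preprint, June 2015.

\bibitem{EGLN2} G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu, \emph{On the classification of simple amenable C*-algebras with finite decomposition rank, II}, arXiv:1507.03437.

\bibitem{EN} G.~A. Elliott and Z.~Niu, \emph{On tracial approximation}, J. Funct. Anal. \textbf{254} (2008).

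\bibitem{ENST} G.~A. Elliott, Z.~Niu, L.~Santiago, and A.~Tikuisis, \emph{Decomposition rank of approximately subhomogeneous C*-algebras}, arXiv:1505.06100.

\bibitem{ET} G.~A. Elliott and K.~Thomsen, \emph{The state space of the $\Kzero$-group of a simple separable C*-algebra}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{GLN1} G.~Gong, H.~Lin, and Z.~Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable C*-algebras, I}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020); arXiv:1812.11590.

\bibitem{GLN2} G.~Gong, H.~Lin, and Z.~Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable C*-algebras, II}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020); arXiv:1909.13382.

\bibitem{Haa} U.~Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014).

\bibitem{HKW} I.~Hirshberg, E.~Kirchberg, and S.~White, \emph{Decomposable approximations of nuclear C*-algebras}, Adv. Math. \textbf{230} (2012).

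\bibitem{LinTAF} H.~Lin, \emph{Tracially AF C*-algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{Lin02} H.~Lin, \emph{Stable approximate unitary equivalence of homomorphisms}, J. Operator Theory \textbf{47} (2002).

\bibitem{Lin26} H.~Lin, \emph{C*-algebras of essentially tracially rank one}, arXiv:2610.14711.

\bibitem{MS1} H.~Matui and Y.~Sato, \emph{Strict comparison and $\mathcal Z$-absorption of nuclear C*-algebras}, Acta Math. \textbf{209} (2012).

\bibitem{MS2} H.~Matui and Y.~Sato, \emph{Decomposition rank of UHF-absorbing C*-algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem{Rob} L.~Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012).

\bibitem{Ror} M.~R{\o}rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992).

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987).

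\bibitem{TWW} A.~Tikuisis, S.~White, and W.~Winter, \emph{Quasidiagonality of nuclear C*-algebras}, Ann. of Math. (2) \textbf{185} (2017).

\bibitem{Wil} R.~Willett, \emph{Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants}, arXiv:2408.13350.

\bibitem{Win} W.~Winter, \emph{Classifying crossed product C*-algebras}, Amer. J. Math. \textbf{138} (2016); arXiv:1308.5084.

\end{thebibliography}

\end{document}
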